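\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ob}{\mathcal{O}}
\title{Obtuse random triangles in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We bound from below the probability that a random triangle in a convex body
of $\R^n$ is obtuse by an explicit affine invariant, with equality exactly
for balls. In the plane the probability is therefore always at least
$0.675$, against the minimum $0.7197\ldots$ conjectured by Hall. The
conjecture follows for ellipsoids of every dimension, but we do not prove it
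in general.
\end{abstract}

\section{Triple integral inequality}\label{sec:1}

Let $K\subset\R^n$ $(n\ge2)$ be a convex body with volume $|K|$. Three
independent uniform points of $K$ span an obtuse triangle with probability
\begin{equation}\label{eqn:O}
\Ob(K):=\frac{3}{|K|^3}\int_{K\times K\times K}
\one_{\{\langle y-x,\,z-x\rangle<0\}}\,dx\,dy\,dz .
\end{equation}
Our main result compares this integral with a quadratic expression in the
covariogram $g(v):=|K\cap(K+v)|$.

\begin{theorem}\label{thm:main}
For every convex body $K\subset\R^n$,
\begin{equation}\label{eqn:main}
\Ob(K)\ \ge\ \frac{3}{2^{n+1}}+\frac34\,E(K)+\frac38\,F(K),
\end{equation}
and equality holds if and only if $K$ is a ball. Here
\begin{align*}
E(K)&:=|K|^{-3}\int_{\R^n}g(v)^2\,dv,\\
F(K)&:=|K|^{-3}\int_{S^{n-1}}\iint_{0<u<s}
\kappa(s,u)\,g(u\theta)\,g(s\theta)\,du\,ds\,d\theta,\\
\kappa(s,u)&:=\frac{n-1}{2^{n-1}}\bigl((s+u)^{n-2}-(s-u)^{n-2}\bigr).
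\end{align*}
The right-hand side of \eqref{eqn:main} is an affine invariant of $K$.
\end{theorem}

In particular, balls are the only minimizers of $\Ob$ among ellipsoids. The
number $E(K)$ is the probability that $x-y+z\in K$, and $F$ vanishes for
$n=2$. In the plane, then, \eqref{eqn:main} relates obtuse triangles to
parallelograms contained in $K$. The least possible value of the right-hand
side can be found in every dimension, and leads to the following bound.

\begin{theorem}\label{thm:univ}
Every convex body $K\subset\R^n$ satisfies $\Ob(K)\ge c_n$, where
\[
c_n:=\frac{3}{2^{n+1}}+\frac{3\binom{2n}{n}}{4\binom{3n}{n}}
+\frac{3n}{8}\binom{2n}{n}\iint_{0<u<s<1}\kappa(s,u)(1-u)^n(1-s)^n\,du\,ds .
\]
One has $c_2=\frac{27}{40}$, $c_3=\frac{199}{448}$, and
$c_n\ge\bigl(\frac{\sqrt3}{2}+o(1)\bigr)\bigl(\frac{16}{27}\bigr)^n$.
\end{theorem}

Hall \cite{H} computed \eqref{eqn:O} for the unit ball $B^n$, and conjectured
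that $\Ob(K)\ge\Ob(B^n)$ for all convex bodies. In the first two dimensions
the proved and the conjectured bounds are
\begin{alignat*}{2}
c_2&=0.675,&\qquad \Ob(B^2)&=\tfrac98-\tfrac4{\pi^2}=0.7197\ldots,\\
c_3&=0.4441\ldots,&\qquad \Ob(B^3)&=\tfrac{37}{70}=0.5285\ldots.
\end{alignat*}
Thus Theorem \ref{thm:univ} falls short of the conjecture.

The closest earlier work is that of Khan \cite{K}. He showed that the disc is
a local extremum, obtained a weak local result for $B^3$, and bounded the
isoperimetric ratio of a planar extremizer. To our knowledge, the lower bounds
available so far for all convex bodies are those which hold for arbitrary
distributions (see \cite{DR}). For instance, any four points in the plane
contain a non-acute triple, so that Razborov's bound \cite{R} for the Tur\'an
density of the tetrahedron gives $\Ob(K)\ge0.438$. By a construction of Conway,
Croft, Erd\H os and Guy \cite{CCEG}, no bound of this generality can exceed
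$\frac49$.

The proof rewrites the triple integral, one direction at a time, as a
quadratic form in the chords of $K$ parallel to that direction. Its kernel is
least when the midpoints of the chords are aligned, and in that position the
form is expressed by the covariogram. Sliding parallel chords is the device
that Blaschke \cite{Bl} applied to Sylvester's problem. Here it is applied to
each direction separately, so that no single symmetrized body is involved.

Theorems \ref{thm:main} and \ref{thm:univ} are proved in Sections \ref{sec:2}
and \ref{sec:3}. Section \ref{sec:4} contains two direct comparisons of
$\Ob(K)$ with $\Ob(B^n)$. The second of them, Theorem \ref{thm:plane}, is
Hall's planar inequality up to an explicit remainder which is at most cubic in
the displacement of the midpoints. Section \ref{sec:5} describes what is still
missing, and Section \ref{sec:6} supplies a computation for the disc.

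Notations: $d\theta$ is the surface measure on $S^{n-1}$, $x_+=\max(x,0)$, and
$\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$.

\section{Decomposition along parallel chords}\label{sec:2}

The quantities $\Ob$, $E$ and $F$ are unchanged by dilations. In Sections
\ref{sec:2} and \ref{sec:3} we assume $|K|=1$, so that $g(0)=1$ and
$\int g=1$. Substituting $y=x-t\theta$ in \eqref{eqn:O}, we obtain
\begin{equation}\label{eqn:polar}
\Ob(K)=3\int_{S^{n-1}}p_\theta(K)\,d\theta,
\end{equation}
where
\begin{equation}\label{eqn:p}
p_\theta(K):=\int_0^\infty t^{n-1}\int_{K\cap(K+t\theta)}
\bigl|\{z\in K:\langle z,\theta\rangle>\langle x,\theta\rangle\}\bigr|\,dx\,dt .
\end{equation}
We compare $p_\theta(K)+p_{-\theta}(K)$ with the corresponding quantity for
the Steiner symmetral in the direction $\theta$, and then evaluate the latter.

\subsection{The kernel attached to two chords}

Fix $\theta\in S^{n-1}$. For $\eta$ in the interior of the projection of $K$
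to $\theta^\perp$, we write
\[
\{s\in\R:\eta+s\theta\in K\}=[m-r,\,m+r],\qquad m=m(\eta),\quad r=r(\eta)>0 .
\]
All integrals in $\eta$ are taken over this open set, and $m',r'$ denote the
values at a second point $\eta'$. The Steiner symmetral $K_\theta$ is the body
with the same function $r$ and with $m\equiv0$.

We set
\[
k_r(x):=\frac{(2r)^{n+1}-(r+x)^{n+1}-(r-x)^{n+1}}{n(n+1)}\quad(|x|\le r),
\]
and $k_r(x):=0$ for $|x|>r$. This function is continuous, even, and strictly
decreasing on $[0,r]$. Put
\begin{equation}\label{eqn:D}
\begin{split}
D(r,r',\mu):={}&\frac12\int_{-r'}^{r'}\bigl(k_r(x)-k_r(x+\mu)\bigr)dx\\
&+\frac12\int_{-r}^{r}\bigl(k_{r'}(x)-k_{r'}(x+\mu)\bigr)dx .
\end{split}
\end{equation}
Each of the two integrals is even in $\mu$ and vanishes at $\mu=0$.

\begin{lemma}\label{lem:D}
$D(r,r',\mu)>0$ whenever $r,r'>0$ and $\mu\ne0$.
\end{lemma}

\begin{proof}
We may assume $r\ge r'$ and $\mu>0$. Then
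\begin{equation}\label{eqn:dD}
2\,\partial_\mu D=\bigl(k_r(\mu-r')-k_r(\mu+r')\bigr)
+\bigl(k_{r'}(\mu-r)-k_{r'}(\mu+r)\bigr).
\end{equation}
Both brackets are non-negative. The first is positive for $0<\mu<r'$, because
$|\mu-r'|<\min(r,\mu+r')$ in that range.
\end{proof}

\begin{proposition}\label{prop:defect}
For every $\theta\in S^{n-1}$,
\[
p_\theta(K)+p_{-\theta}(K)=2p_\theta(K_\theta)
+\iint D(r,r',m-m')\,d\eta\,d\eta' .
\]
\end{proposition}

\begin{proof}
In \eqref{eqn:p} the points $x-t\theta$ and $x$ lie on one chord, say at the
heights $m+s_1<m+s_2$ over $\eta$. Let $z$ lie at the height $s$ over $\eta'$.
Fubini's theorem gives
\[
p_\theta(K)=\iint\int_{m'-r'}^{m'+r'}w_r(s-m)\,ds\,d\eta\,d\eta',
\]
where
\[
w_r(x):=\iint_{-r<s_1<s_2<\min(r,x)}(s_2-s_1)^{n-1}ds_1ds_2
=\frac{\min\bigl((r+x)_+,\,2r\bigr)^{n+1}}{n(n+1)} .
\]
The formula for $p_{-\theta}(K)$ is the same with $w_r(m-s)$ in place of
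$w_r(s-m)$. Since $w_r(x)+w_r(-x)=\frac{(2r)^{n+1}}{n(n+1)}-k_r(x)$, the sum
$p_\theta(K)+p_{-\theta}(K)$ equals
\[
\iint\Bigl(\frac{2r'(2r)^{n+1}}{n(n+1)}
-\int_{-r'}^{r'}k_r(x+m'-m)\,dx\Bigr)d\eta\,d\eta' .
\]
Subtract the same identity for $K_\theta$, for which
$p_\theta(K_\theta)=p_{-\theta}(K_\theta)$, and symmetrize the integrand in
$\eta,\eta'$.
\end{proof}

\subsection{Evaluation for the Steiner symmetral}

For a continuous function $\gamma$ on $[0,\infty)$ with compact support, we
define
\begin{equation}\label{eqn:Q}
Q(\gamma):=\frac14\int_0^\infty\gamma(t)^2t^{n-1}dt
+\frac18\iint_{0<u<s}\kappa(s,u)\gamma(u)\gamma(s)\,du\,ds .
\end{equation}
We shall apply it to
\begin{equation}\label{eqn:gamma}
\gamma_\theta(t):=g(t\theta)=\int(2r-t)_+\,d\eta\qquad(t\ge0).
\end{equation}
This function is non-increasing and Lipschitz.

\begin{proposition}\label{prop:sym}
$\displaystyle
p_\theta(K_\theta)=\frac1{2^{n+1}}\int_0^\infty\gamma_\theta(t)\,t^{n-1}dt
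+Q(\gamma_\theta)$.
\end{proposition}

\begin{proof}
Write $\gamma=\gamma_\theta$, and let $\lambda(s)$ be the measure of
$\{\eta:2r>s\}$. By \eqref{eqn:gamma}, $\lambda=-\gamma'$ almost everywhere,
and the part of $K_\theta$ above the height $x\ne0$ has volume
\[
T(x)=\one_{\{x<0\}}+\tfrac12\operatorname{sgn}(x)\,\gamma(2|x|).
\]
The section of $K_\theta\cap(K_\theta+t\theta)$ at the height $\frac t2+w$ has
measure $\lambda(t+2|w|)$. We pair $w$ with $-w$ and put $s=t+2|w|$. This
yields
\begin{equation}\label{eqn:three}
p_\theta(K_\theta)=\frac12\iint_{0<t<s}t^{n-1}\lambda(s)
\Bigl(T\bigl(\tfrac s2\bigr)+T\bigl(t-\tfrac s2\bigr)\Bigr)dt\,ds .
\end{equation}

The right-hand side splits into three parts. Since
$\int_t^\infty\lambda\gamma=\frac12\gamma(t)^2$, the term $T(\frac s2)$
contributes
\[
\frac18\int_0^\infty\gamma(t)^2t^{n-1}dt .
\]
The indicator function in $T(t-\frac s2)$ contributes
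\[
\frac1{2n}\int_0^\infty\lambda(s)\Bigl(\frac s2\Bigr)^nds
=\frac1{2^{n+1}}\int_0^\infty\gamma(s)s^{n-1}ds .
\]
In the remaining part we put $u=|2t-s|$, and get
\[
\frac18\iint_{0<u<s}\lambda(s)\gamma(u)h(s,u)\,du\,ds,\quad
h(s,u):=\Bigl(\frac{s+u}2\Bigr)^{n-1}-\Bigl(\frac{s-u}2\Bigr)^{n-1}.
\]
Now $h(u,u)=u^{n-1}$ and $\partial_sh=\kappa$. An integration by parts shows
\[
\int_u^\infty\lambda(s)h(s,u)\,ds
=\gamma(u)u^{n-1}+\int_u^\infty\kappa(s,u)\gamma(s)\,ds .
\]
The three parts add up to the stated formula.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:univ}}\label{sec:3}

\subsection{Integration over the directions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We insert Propositions \ref{prop:defect} and \ref{prop:sym} into
\eqref{eqn:polar} and use $\int g=1$. The result is the identity
\begin{equation}\label{eqn:identity}
\begin{split}
\Ob(K)={}&\frac{3}{2^{n+1}}+\frac34E(K)+\frac38F(K)\\
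&+\frac{3}{2|K|^3}\int_{S^{n-1}}\iint D(r,r',m-m')\,d\eta\,d\eta'\,d\theta ,
\end{split}
\end{equation}
in which we have restored the volume by homogeneity. Lemma \ref{lem:D} now
implies \eqref{eqn:main}.

For a ball, $m$ is constant in each direction, and equality holds. Conversely,
assume equality. By Lemma \ref{lem:D} the continuous function $m$ is constant
for almost every $\theta$. For such $\theta$ the body $K$ is symmetric in a
hyperplane orthogonal to $\theta$, and this hyperplane contains the centroid.
The symmetry group of $K$ is closed, so it contains the reflections in all
hyperplanes through the centroid. Hence $K$ is a ball.

It remains to check the affine invariance. Translations do not change $g$,
and a linear map $A$ with $|\det A|=1$ replaces $g$ by $g\circ A^{-1}$. This
settles the case of $E$. The kernel $\kappa$ is non-negative and homogeneous
of degree $n-2$, so
\[
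\Phi(v):=\iint_{0<u<s}\kappa(s,u)g(uv)g(sv)\,du\,ds
\]
is non-negative and homogeneous of degree $-n$. Therefore
$\int_{S^{n-1}}\Phi\,d\theta=n\,|\{\Phi\ge1\}|$, and this volume is the same
for $\Phi$ and for $\Phi\circ A^{-1}$.
\end{proof}

\begin{example}
For a ball in $\R^3$ one has $\gamma_\theta=1-\frac32t+\frac12t^3$, where
$t\in[0,1]$ is measured in units of the diameter. This gives
$E=\frac{34}{105}$ and $F=\frac{11}{42}$, and the equality case of
\eqref{eqn:main} returns Hall's value
$\frac3{16}+\frac{17}{70}+\frac{11}{112}=\frac{37}{70}$.
\end{example}

\subsection{The extremal profile}

By the Brunn--Minkowski inequality, $g^{1/n}$ is concave on its support. We
compare $\gamma_\theta$ with the profile whose $n$-th root is affine. This
comparison is familiar from the inequalities of Berwald \cite{Be} and of
Gardner and Zhang \cite{GZ}. The point to be checked is that it applies to the
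quadratic form $Q$.

\begin{lemma}\label{lem:cone}
Let $\gamma=\gamma_\theta$ and $\gamma_*(t)=(1-t/a)_+^n$, where $a>0$ is
determined by
\begin{equation}\label{eqn:mass}
\int_0^\infty(\gamma-\gamma_*)\,t^{n-1}dt=0 .
\end{equation}
Then $Q(\gamma)\ge Q(\gamma_*)$.
\end{lemma}

\begin{proof}
Let $[0,b]$ be the support of $\gamma$. Concavity gives
$\gamma(t)\ge(1-t/b)_+^n$, so $b\le a$ by \eqref{eqn:mass}. It also shows that
$(1-\gamma(t)^{1/n})/t$ is non-decreasing on $(0,b]$. In view of
\eqref{eqn:mass}, there is thus $t_0>0$ such that $\gamma\ge\gamma_*$ on
$[0,t_0]$ and $\gamma\le\gamma_*$ on $[t_0,\infty)$.

Put $\varphi:=\gamma+\gamma_*$. Polarizing \eqref{eqn:Q} and using the
homogeneity of $\kappa$, we find
\[
Q(\gamma)-Q(\gamma_*)=\int_0^\infty(\gamma-\gamma_*)(t)\,W(t)\,t^{n-1}dt,
\]
where
\[
W(t):=\frac{\varphi(t)}4+\frac1{16}\int_0^1\kappa(1,x)\varphi(tx)\,dx
+\frac1{16}\int_1^\infty\kappa(x,1)\varphi(tx)\,dx .
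\]
Since $\kappa\ge0$ and $\varphi$ is non-increasing, $W$ is non-increasing. By
\eqref{eqn:mass} we may replace $W(t)$ by $W(t)-W(t_0)$, and then the
integrand is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
The ratio $q:=Q(\gamma_*)/\int_0^\infty\gamma_*t^{n-1}dt$ does not depend on
$a$. Lemma \ref{lem:cone} gives
\[
\frac14E(K)+\frac18F(K)=\int_{S^{n-1}}Q(\gamma_\theta)\,d\theta
\ge q\int_{\R^n}g=q .
\]
The Beta integrals
\[
\int_0^1t^{n-1}(1-t)^ndt=\frac1{n\binom{2n}n},\qquad
\int_0^1t^{n-1}(1-t)^{2n}dt=\frac1{n\binom{3n}n}
\]
show that $3(2^{-n-1}+q)=c_n$. Hence $\Ob(K)\ge c_n$ by Theorem
\ref{thm:main}.

For $n=2$ we have $\kappa=0$, and $c_2=\frac38+\frac3{10}$. For $n=3$ we have
$\kappa(s,u)=u$, the double integral in $c_3$ equals $\frac1{288}$, and
$c_3=\frac3{16}+\frac5{28}+\frac5{64}$. The last assertion follows from
Stirling's formula applied to the middle term of $c_n$.
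\end{proof}

\section{Other inequalities}\label{sec:4}

We now compare $\Ob(K)$ with its value for the ball. Both comparisons start
from Plancherel's formula
\begin{equation}\label{eqn:Pl}
|K|^3E(K)=\int_{\R^n}|\widehat{\one_K}|^4 .
\end{equation}
We write $B=B^n$ and $\tau:=\one_B*\one_B*\one_B$. The function $\tau$ is
continuous, radial and radially non-increasing, and $\tau(\rho)$ denotes its
value on $|x|=\rho$.

\subsection{Bodies inside an ellipsoid}

The next theorem gives Hall's inequality on the exponential scale for bodies
which fill a fraction $e^{-o(n)}$ of some ellipsoid.

\begin{theorem}\label{thm:ell}
If a convex body $K\subset\R^n$ lies in an ellipsoid $\mathcal E$, then
\[
\Ob(K)\ \ge\ \frac1{2n+10}\,\frac{|K|}{|\mathcal E|}\,\Ob(B^n).
\]
\end{theorem}

\begin{proof}
Put $\delta:=|K|/|\mathcal E|$. We first show
\begin{equation}\label{eqn:EKB}
E(K)\ge\bigl(\tfrac34\bigr)^4\delta\,E(B).
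\end{equation}
As $E$ is affine invariant, we may take $\mathcal E=B$ for this purpose. Let
$S:=\int|\widehat{\one_B}|^4$. The fourfold convolution of $\one_{\rho B}$
takes the value $\rho^{3n}S$ at the origin. We differentiate at $\rho=1$. The
terms which contain $\one_{\rho B}-\one_B$ at least twice are
$O((\rho-1)^2)$, and so $4n|B|\tau(1)=3nS$. By H\"older's inequality,
\[
\tfrac34\delta S=|K|\tau(1)\le\int_K\tau
\le\|\widehat{\one_K}\|_4\,S^{3/4}.
\]
Together with \eqref{eqn:Pl}, this is \eqref{eqn:EKB}.

Next we bound $\Ob(B)$ in terms of $E(B)$. With $t=\frac{s+u}2$ we have
$\kappa(s,u)\le\frac{n-1}2t^{n-2}$, and the log-concavity of $g$ gives
$g(u\theta)g(s\theta)\le g(t\theta)^2$. In the variables $0<u<t$ one has
$du\,ds=2\,du\,dt$, whence $F(B)\le(n-1)E(B)$. Moreover $E(B)\ge2^{-n}$ by the
Cauchy--Schwarz inequality, since the covariogram of $B$ is supported in $2B$.
The equality case of Theorem \ref{thm:main} therefore yields
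\[
\Ob(B)\le\tfrac38(n+5)E(B).
\]
On the other hand, $\Ob(K)\ge\frac34E(K)$ by \eqref{eqn:main}. Combining these
with \eqref{eqn:EKB}, we get $\Ob(K)\ge\frac{81}{128(n+5)}\,\delta\,\Ob(B)$.
\end{proof}

\subsection{The planar inequality with a cubic remainder}

Let $n=2$. We normalize $K$ to have area $\pi$ and centroid at the origin, and
we identify a direction with its angle $\theta$. Let
\[
I(K):=\int_K|x|^2dx-\frac\pi2 .
\]
This is the excess of the moment of inertia over that of $B$, and it is
positive unless $K=B$. We separate the quadratic part of $D$ by writing
\[
C(r,r',\mu):=rr'\mu^2-D(r,r',\mu),\quad
R(K):=\int_0^\pi\!\!\iint C(r,r',m-m')\,d\eta\,d\eta'\,d\theta .
\]

\begin{lemma}\label{lem:C}
We have $C(r,r',\mu)=0$ for $|\mu|\le|r-r'|$, and in all cases
\[
0\le C(r,r',\mu)\le\frac{2rr'}{3(r+r')}\,|\mu|^3 .
\]
\end{lemma}

\begin{proof}
Here $k_r(x)=r(r^2-x^2)_+$. Substitution in \eqref{eqn:dD} gives, for
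$\mu\ge0$,
\[
\partial_\mu C=
\begin{cases}
\frac12(r+r')\bigl(\mu^2-(r-r')^2\bigr)_+&(\mu\le r+r'),\\[.5ex]
2rr'\mu&(\mu\ge r+r').
\end{cases}
\]
In the first case $(r-r')^2\ge\mu^2(r-r')^2/(r+r')^2$. Thus
$0\le\partial_\mu C\le2rr'\mu^2/(r+r')$ in both cases, and we integrate from
$\mu=0$.
\end{proof}

So a pair of parallel chords contributes nothing to $R(K)$ if the orthogonal
projection of one of them to the line of the other is contained in the other.

\begin{theorem}\label{thm:plane}
Let $\beta:=\frac{3\sqrt3\,\pi}4-4=0.081\ldots$. Then
\[
\Ob(K)\ \ge\ \Ob(B^2)+\frac3{\pi^3}\bigl(\beta\,I(K)-R(K)\bigr).
\]
\end{theorem}

\begin{proof}
Our normalization means $\int r\,d\eta=\frac\pi2$ and $\int rm\,d\eta=0$ in
every direction. Consequently,
\[
\iint rr'(m-m')^2d\eta\,d\eta'=\pi\int rm^2d\eta
=\frac\pi2\int_K\langle x,\theta\rangle^2dx-\frac\pi3\int r^3d\eta .
\]
By \eqref{eqn:gamma} and $\int g=\pi^2$ we have Crofton's formula
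$\int_0^\pi\!\int r^3d\eta\,d\theta=\frac38\pi^2$. The integral of the last
display over $0<\theta<\pi$ is therefore $\frac{\pi^2}4I(K)$. Now
\eqref{eqn:identity}, applied to $K$ and to $B$, becomes
\begin{equation}\label{eqn:exact}
\frac{\pi^3}3\bigl(\Ob(K)-\Ob(B)\bigr)
=\frac{\pi^3}4\bigl(E(K)-E(B)\bigr)+\frac{\pi^2}4I(K)-R(K).
\end{equation}

For $z\in\mathbb C$ and $b\in\R$, convexity gives
$|z|^4\ge b^4+4b^3\operatorname{Re}(z-b)$. We take $z=\widehat{\one_K}$ and
$b=\widehat{\one_B}$, and integrate. By \eqref{eqn:Pl},
\[
\frac{\pi^3}4\bigl(E(K)-E(B)\bigr)\ge\int(\one_K-\one_B)\,\tau .
\]
Put $\alpha:=\frac{\pi^2}4-\beta$ and $U(\rho):=\tau(\rho)+\alpha\rho^2$. We
shall see in Proposition \ref{prop:tau} that $U\le U(1)$ on $B$ and
$U\ge U(1)$ outside $B$. As $|K|=|B|$, it follows that
\[
\int(\one_K-\one_B)\,\tau+\alpha I(K)
=\int(\one_K-\one_B)\bigl(U-U(1)\bigr)\ge0 .
\]
Hence the right-hand side of \eqref{eqn:exact} is at least
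$\beta I(K)-R(K)$.
\end{proof}

\section{Perspectives on Hall's conjecture}\label{sec:5}

Theorem \ref{thm:main} cannot give the conjecture by itself. If $K$ is a
simplex, then every non-empty $K\cap(K+v)$ is homothetic to $K$, and
$\gamma_\theta$ is the profile $\gamma_*$ of Lemma \ref{lem:cone} in every
direction. Thus $c_n$ is exactly the minimum of the right-hand side of
\eqref{eqn:main}. Any improvement of Theorem \ref{thm:univ} has to use the
last term of \eqref{eqn:identity}.

In the plane, Theorem \ref{thm:plane} shows that the quadratic part of that
term outweighs the loss in $E$ for every convex body, however far it is from
the disc. What is left is the remainder $R(K)$. It is easily controlled when
the midpoints are close to their axes. Indeed, let $d$ be the diameter of $K$,
and suppose that $|m|\le\varepsilon$ for all chords. Lemma \ref{lem:C} and the
bound $|m-m'|^3\le4\varepsilon(m^2+m'^2)$ give
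\[
R(K)\le\frac{16}3\,\varepsilon d\int_0^\pi\!\!\int rm^2d\eta\,d\theta
=\frac{4\pi}3\,\varepsilon d\,I(K).
\]
So Hall's inequality holds as soon as $\varepsilon d\le\frac1{52}$, which is a
quantitative counterpart of Khan's local theorem \cite{K}. We have no estimate
of $R(K)$ that is good enough for all convex bodies.

\section{The triple convolution of the disc}\label{sec:6}

This section proves the property of $\tau$ that was used for Theorem
\ref{thm:plane}. We keep $n=2$ and
$\alpha=\frac{\pi^2}4+4-\frac{3\sqrt3\,\pi}4=2.386\ldots$.

\begin{proposition}\label{prop:tau}
The function $U(\rho)=\tau(\rho)+\alpha\rho^2$ satisfies $U(\rho)\le U(1)$ for
$0\le\rho\le1$, and $U(\rho)\ge U(1)$ for $\rho\ge1$.
\end{proposition}

\begin{proof}
Let $\Lambda(s)$ be the area common to two unit discs whose centres are at
distance $s$. Then $\Lambda'(s)=-\sqrt{(4-s^2)_+}$, and
$\Lambda(s)=\psi-\sin\psi$ for $s=2\cos\frac\psi2$, $0\le\psi\le\pi$. We
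compute $\tau(x)=\int_B\Lambda(|x-y|)\,dy$ in polar coordinates about $x$:
\begin{align*}
\tau(0)&=2\pi\int_0^1\Lambda(s)\,s\,ds=\pi^2-\frac{3\sqrt3\,\pi}4,\\
\tau(1)&=\int_0^\pi(\psi-\sin\psi)\,\psi\sin\psi\,d\psi=\frac{3\pi^2}4-4 .
\end{align*}
Hence $U(0)=U(1)$.

Put $s=s(\rho,\phi):=(1+\rho^2-2\rho\cos\phi)^{1/2}$. The divergence theorem
and an integration by parts give
\[
\tau'(\rho)=-\int_0^{2\pi}\Lambda(s)\cos\phi\,d\phi=-2\rho\,M(\rho),
\]
where
\[
M(\rho):=\int_0^\pi f(s)\sin^2\phi\,d\phi,\qquad
f(s):=\frac{\sqrt{(4-s^2)_+}}s .
\]
The derivative of $U$ with respect to $\rho^2$ is thus $\alpha-M(\rho)$.

Suppose first that $\rho<1$. Up to the factor $\frac\pi2$, the number
$M(\rho)$ is the mean of $f(|y|)$ over a sphere of radius $\rho$ in $\R^4$
centred at a unit vector. The ball bounded by this sphere lies in
$\{0<|y|<2\}$. In that region $f(|y|)$ is superharmonic, because
$s^3f'(s)=-4s/\sqrt{4-s^2}$ is decreasing. Therefore $M$ is non-increasing on
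$[0,1)$, and $U$ is a convex function of $\rho^2$ on $[0,1]$. Since
$U(0)=U(1)$, the first assertion follows.

For $\rho\ge1$, the distance $s(\rho,\phi)$ increases with $\rho$. As $f$ is
non-increasing,
\[
M(\rho)\le M(1)=\int_0^\pi\cot\frac\phi2\,\sin^2\phi\,d\phi=2<\alpha .
\]
So $U$ is increasing on $[1,\infty)$, and the proposition is proved.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Be}
L. Berwald, Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur
positive konkave Funktionen, \emph{Acta Math.} \textbf{79} (1947), pp. 17--37.

\bibitem{Bl}
W. Blaschke, \"Uber affine Geometrie XI: L\"osung des ``Vierpunktproblems''
von Sylvester aus der Theorie der geometrischen Wahrscheinlichkeiten,
\emph{Ber. Verh. S\"achs. Akad. Wiss. Leipzig} \textbf{69} (1917),
pp. 436--453.

\bibitem{CCEG}
J. H. Conway, H. T. Croft, P. Erd\H os and M. J. T. Guy, On the distribution
of values of angles determined by coplanar points, \emph{J. London Math. Soc.}
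(2) \textbf{19} (1979), pp. 137--143.

\bibitem{DR}
T. D. Drivas and M. Retakh, How doth the random triangle, arXiv:2508.18414.

\bibitem{GZ}
R. J. Gardner and G. Zhang, Affine inequalities and radial mean bodies,
\emph{Amer. J. Math.} \textbf{120} (1998), pp. 505--528.

\bibitem{H}
G. R. Hall, Acute triangles in the $n$-ball, \emph{J. Appl. Probab.}
\textbf{19} (1982), pp. 712--715.

\bibitem{K}
G. Khan, Hall's conjecture on extremal sets for random triangles,
arXiv:1704.05913.

\bibitem{R}
A. A. Razborov, On 3-hypergraphs with forbidden 4-vertex configurations,
\emph{SIAM J. Discrete Math.} \textbf{24} (2010), pp. 946--963.

\end{thebibliography}
\end{document}
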